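\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Int}{\mathscr{I}}
\newcommand{\Lat}[1]{\boldsymbol{\Lambda}_{\mathrm{#1}}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\cv}{\breve{\ }}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cm}{\mathbf{Cm}}

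\begin{document}

\title{Varieties of relation algebras and strict metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice of varieties of relation algebras has three atoms, and the covers of two of them are understood. Koussas and Kowalski showed that the third atom has continuum many covers among varieties of semiassociative relation algebras, and asked how many it has among varieties of relation algebras. The present article shows that the answer is again the continuum. The covers constructed consist of representable relation algebras; they are generated by subalgebras of the complex algebra of a single group, obtained from metrics that omit prescribed shapes of triangles. A second question of the same authors is answered by showing that this atom has infinitely many finitely generated covers in the semiassociative case.
\end{abstract}

\maketitle

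\section{Introduction}\label{sec:intro}

The study of varieties of relation algebras goes back to Tarski, who proved in \cite{tar55} that the representable relation algebras form a variety, and in \cite{tar56} that there are exactly three minimal varieties of relation algebras. These are generated by \(\A_1\), \(\A_2\), and \(\A_3\), the algebras of constant relations on sets with one, two, and three elements. A systematic investigation of the subvariety lattice was begun by J\'onsson in \cite{jon}, and its representable part was studied further by Andr\'eka, Givant, and N\'emeti in \cite{agn}.

The next level of this lattice is determined by the join-irreducible covers of the three atoms. By results of J\'onsson and Tarski \cite{jt} and of Andr\'eka, J\'onsson, and N\'emeti \cite{ajn}, the first atom has no such cover and the second has one. The covers of \(\Var(\A_3)\) have proved much harder to find. Jipsen's dissertation \cite{jip} lists twenty that are finitely generated and one that is not. Jipsen and Luk\'acs showed in \cite{jl} that exactly three finite simple algebras satisfying \(x\cv \approx x\) and \(x \le x \cdot x\) generate covers of atoms, and they gave an infinite example satisfying these laws. The problem of describing all of the covers appears in Hirsch and Hodkinson \cite{hh} and Givant \cite{giv}. To our knowledge, it has not been decided whether there are infinitely many.

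More is known when associativity is weakened to semiassociativity. In this setting, Jipsen, Kramer, and Maddux \cite{jkm} obtained infinitely many covers of \(\Var(\A_3)\) from a term equivalence involving tense algebras, and Koussas and Kowalski \cite{kk} obtained \(2^{\aleph_0}\) by the same route. The algebras of \cite{kk} are infinite and are not associative. Accordingly, Problem~4 of \cite{kk} asks for the number of covers of \(\Var(\A_3)\) among varieties of relation algebras, and Problem~3 asks whether there are infinitely many finitely generated covers among varieties of semiassociative relation algebras.

We will solve both problems. In Section~\ref{sec:rra} we show that \(\Var(\A_3)\) has exactly \(2^{\aleph_0}\) join-irreducible covers in the lattice of varieties of relation algebras, and even in the lattice of varieties of representable relation algebras (Theorem~\ref{mainRA}). In Section~\ref{sec:fin} we construct finite semiassociative algebras with arbitrarily many atoms that generate covers (Theorem~\ref{mainSA}). In Section~\ref{sec:end} we explain why the first result cannot be obtained within the class of algebras used in \cite{kk}. Whether there are infinitely many finitely generated covers in the associative case is not settled here.

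\section{Preliminaries}\label{sec:prelim}

\subsection{Relation-type algebras}

General references for relation algebras are Hirsch and Hodkinson \cite{hh} and Maddux \cite{madbook}. The weakenings of the associative law considered below are due to Maddux \cite{mad}. Our notation follows \cite{kk}.

\begin{definition}
A \emph{nonassociative relation algebra} is an algebra \(\A = \langle A; \vee, \wedge, \cdot, {}', \cv, 0, 1, e\rangle\) in which \(\langle A; \vee, \wedge, {}', 0, 1\rangle\) is a Boolean algebra, \(e\) is an identity element for \(\cdot\), and the \emph{triangle laws}
\[
(x \cdot y) \wedge z = 0 \iff (x\cv \cdot z) \wedge y = 0 \iff (z \cdot y\cv) \wedge x = 0
\]
hold. It is a \emph{semiassociative relation algebra} if it satisfies \((x \cdot 1) \cdot 1 \approx x \cdot 1\), and a \emph{relation algebra} if \(\cdot\) is associative. A relation algebra is \emph{representable} if it embeds into a product of algebras of the form \(\mathbf{Re}(U)\), the algebra of all binary relations on a set \(U\). We call \(\A\) \emph{symmetric}, \emph{reflexive}, or \emph{subadditive} if it satisfies \(x\cv \approx x\), \(x \le x \cdot x\), or \(x \cdot (x' \wedge y) \le x \vee y\), respectively.
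\end{definition}

The triangle laws imply that \(\cdot\) distributes over \(\vee\) and has \(0\) as a zero.

\begin{notation}
We write \(d\) for \(e'\). The elements \(0\), \(e\), \(d\), and \(1\) will be called \emph{constant}. The subvariety lattices of the varieties of nonassociative relation algebras, semiassociative relation algebras, relation algebras, and representable relation algebras will be denoted by \(\Lat{NA}\), \(\Lat{SA}\), \(\Lat{RA}\), and \(\Lat{RRA}\).
\end{notation}

Each of these lattices is a principal ideal of the one before it. The algebra \(\A_3\) is the symmetric relation algebra with four distinct elements \(0, e, d, 1\) in which \(d \cdot d = 1\).

We will use two kinds of complex algebras. If \(\G\) is an abelian group, then \(\Cm(\G)\) is the Boolean algebra of subsets of \(G\), expanded by \(X \cdot Y = X + Y\), \(X\cv = -X\), and \(e = \{0\}\). The map \(X \mapsto \{(g,h) \mid h - g \in X\}\) embeds \(\Cm(\G)\) into \(\mathbf{Re}(G)\), so \(\Cm(\G)\) is representable. The second kind is defined as follows.

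\begin{definition}\label{cycles}
Let \(U\) be a set with a distinguished element \(\iota\). Let \(C \subseteq U^3\) be closed under permuting coordinates, and assume that \((\iota,u,v) \in C\) if and only if \(u = v\). Then \(\Cm(U,C)\) is the Boolean algebra of subsets of \(U\), expanded by \(e = \{\iota\}\), \(X\cv = X\), and
\[
X \cdot Y = \{w \in U \mid (u,v,w) \in C, \text{ for some } u \in X \text{ and } v \in Y\}.
\]
\end{definition}

This is a symmetric nonassociative relation algebra, since each of the three conditions in the triangle laws says that \(C\) is disjoint from \(X \times Y \times Z\).

\subsection{Covers}

We write \(\Var(\B)\) for the variety generated by \(\B\), and we call a variety \emph{finitely generated} if it is generated by a finite algebra. All of our algebras have lattice reducts, so they generate congruence distributive varieties. By J\'onsson's Theorem, every subdirectly irreducible member of \(\Var(\B)\) is therefore a homomorphic image of a subalgebra of an ultrapower of \(\B\). We refer to \cite{bs} for this result and for {\L}o\'s's Theorem. The following criterion is a standard consequence.

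\begin{lemma}\label{crit}
Let \(\B\) be a nonassociative relation algebra such that
\begin{enumerate}
\item \(x \cdot 1 = 1\), for all non-zero \(x \in B\),
\item the constant elements form a proper subalgebra isomorphic to \(\A_3\),
\item \(\B\) embeds into every subalgebra of an ultrapower of \(\B\) that contains a non-constant element.
\end{enumerate}
Then the subvarieties of \(\Var(\B)\) are the trivial variety, \(\Var(\A_3)\), and \(\Var(\B)\), and these are distinct. Hence \(\Var(\B)\) is a join-irreducible cover of \(\Var(\A_3)\) in each of the above lattices to which it belongs. Further, the subdirectly irreducible members of \(\Var(\B)\) all embed into ultrapowers of \(\B\).
\end{lemma}

\begin{proof}
Every non-trivial algebra satisfying (1) is simple. Indeed, a congruence other than equality relates \(0\) to some \(x \neq 0\), and so it relates \(0 = 0 \cdot 1\) to \(1 = x \cdot 1\). Condition (1) is inherited by subalgebras of ultrapowers, so the last claim follows from J\'onsson's Theorem. The same argument shows that \(\A_3\) is the only subdirectly irreducible member of \(\Var(\A_3)\), up to isomorphism. Thus, \(\Var(\A_3) \subsetneq \Var(\B)\) by (2). By (2) and (3), each subdirectly irreducible member of \(\Var(\B)\) either is isomorphic to \(\A_3\) or contains a copy of \(\B\). As a variety is generated by its subdirectly irreducible members, there are no further subvarieties.
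\end{proof}

\section{Continuum many representable covers}\label{sec:rra}

In this section we will attach a representable relation algebra \(\B_S\) to each set \(S\) of integers greater than \(2\). The elements of \(\B_S\) are sets of distances in a metric space from which the triangles with sides in ratio \(2 : n : n+1\) have been omitted, for all \(n \in S\). All triangle inequalities in this space are strict. This ensures that no distance is ever forced during the construction, which leaves room to avoid the omitted triangles. Since only shapes are prescribed, the structure looks the same at every scale, and so \(S\) can be recovered from any single distance.

The overall plan, in which every non-constant element regenerates a self-similar algebra that encodes \(S\), is that of \cite{kk}, and the infinite algebra of \cite{jl} is the closest associative precedent. The construction of the metric adapts the one used by Cameron and Vershik \cite{cv} to make the rational Urysohn space into a group of exponent \(2\). Encoding a set by omitted configurations is an idea familiar from Henson \cite{hen}.

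\begin{notation}
Let \(\N\) and \(\Q_+\) be the sets of positive integers and positive rationals, and let \(\Q_0 = \Q_+ \cup \{0\}\). Let \(\G\) be a countably infinite vector space over the two-element field, viewed as an abelian group. Throughout this section, \(S\) is a subset of \(\{n \in \N \mid n \ge 3\}\).
\end{notation}

\begin{definition}
A triple \((a,b,c) \in \Q_+^3\) is called \emph{strict} if \(|a-b| < c < a+b\), i.e., if each entry is less than the sum of the other two. It is called \emph{\(S\)-forbidden} if it is a permutation of \((2r, nr, (n+1)r)\), for some \(r \in \Q_+\) and \(n \in S\). It is called \emph{\(S\)-admissible} if it is strict and not \(S\)-forbidden.
\end{definition}

These notions are invariant under permuting the entries and under multiplying all of them by the same positive rational.

\begin{lemma}\label{adm}
Let \(a,b,r \in \Q_+\) and let \(n \ge 3\) be an integer. Then
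\begin{enumerate}
\item \((a,a,a)\) is \(S\)-admissible,
\item \((2r,nr,(n+1)r)\) is \(S\)-admissible if and only if \(n \notin S\),
\item there are only finitely many \(c\) for which \((a,b,c)\) is \(S\)-forbidden.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of a forbidden triple are distinct, which gives (1). The triple in (2) is strict, and the ratio of its middle entry to its least entry determines \(n\), so (2) holds. For (3), we may assume that \(a < b\). If \((a,b,c)\) is a permutation of \((2s,ms,(m+1)s)\), with \(m \in S\), then \(b/a\) is \(m/2\), \((m+1)/2\), or \((m+1)/m\). In each of these three cases, \(a\) and \(b\) determine \(m\) and \(s\), and hence \(c\).
\end{proof}

Firstly, we will construct the metric, in the form of a norm on \(\G\).

\begin{definition}
An \emph{\(S\)-norm} on a subgroup \(H\) of \(\G\) is a map \(\nm{\cdot} \colon H \to \Q_0\) such that \(\nm{g} = 0\) if and only if \(g = 0\), and \((\nm{g}, \nm{h}, \nm{g+h})\) is \(S\)-admissible, for all distinct non-zero \(g,h \in H\).
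\end{definition}

\begin{lemma}\label{ext}
Let \(\nm{\cdot}\) be an \(S\)-norm on a finite subgroup \(H\) of \(\G\), let \(g \in H \setminus \{0\}\), and let \(u \in G \setminus H\). If \((a,b,\nm{g})\) is \(S\)-admissible, then \(\nm{\cdot}\) extends to an \(S\)-norm on \(H \cup (u+H)\) with \(\nm{u} = a\) and \(\nm{u+g} = b\).
\end{lemma}

\begin{proof}
For \(Y \subseteq H\), call a map \(\varphi \colon Y \to \Q_+\) \emph{good} if \((\varphi(y), \varphi(z), \nm{y+z})\) is \(S\)-admissible, for all distinct \(y,z \in Y\). The map on \(\{0,g\}\) given by \(\varphi(0) = a\) and \(\varphi(g) = b\) is good.

We claim that a good map \(\varphi\) on a non-empty set \(Y\) extends to a good map on \(Y \cup \{h\}\), for any \(h \in H \setminus Y\). For \(y \in Y\), let \(J_y\) be the non-empty open interval with endpoints
\[
\bigl|\varphi(y) - \nm{y+h}\bigr| \quad \text{and} \quad \varphi(y) + \nm{y+h}.
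\]
If \(y,z \in Y\) are distinct, then both \((\varphi(y), \varphi(z), \nm{y+z})\) and \((\nm{y+h}, \nm{z+h}, \nm{y+z})\) are strict. Hence
\begin{align*}
\varphi(y) &< \varphi(z) + \nm{y+z} < \varphi(z) + \nm{z+h} + \nm{y+h},\\
\nm{y+h} &< \nm{z+h} + \nm{y+z} < \nm{z+h} + \varphi(z) + \varphi(y).
\end{align*}
These inequalities say that the left endpoint of \(J_y\) is less than the right endpoint of \(J_z\). As \(Y\) is finite, \(\bigcap_{y \in Y} J_y\) is a non-empty open interval. By Lemma~\ref{adm}(3), it contains a rational \(c\) such that none of the triples \((\varphi(y), c, \nm{y+h})\) is \(S\)-forbidden. Setting \(\varphi(h) = c\) proves the claim.

Thus, there is a good map \(\varphi \colon H \to \Q_+\) with \(\varphi(0) = a\) and \(\varphi(g) = b\). Define \(\nm{u+h} = \varphi(h)\), for all \(h \in H\). Three distinct non-zero elements of \(H \cup (u+H)\) with sum \(0\) either all lie in \(H\), or are \(u+y\), \(u+z\), and \(y+z\), for some distinct \(y,z \in H\). In both cases their norms form an \(S\)-admissible triple.
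\end{proof}

\begin{lemma}\label{norm}
There is a surjective \(S\)-norm \(\nm{\cdot} \colon G \to \Q_0\) such that, whenever \((a,b,\nm{g})\) is \(S\)-admissible, there is an \(h \in G\) with \(\nm{h} = a\) and \(\nm{g+h} = b\).
\end{lemma}

\begin{proof}
Let \(u_1, u_2, \dots\) be a basis of \(\G\), and let \(H_k\) be the span of \(u_1, \dots, u_k\). Let \((g_k,a_k,b_k)\), for \(k \in \N\), be a list of the elements of \(G \times \Q_+ \times \Q_+\) in which each element occurs infinitely often. Define an \(S\)-norm on \(H_1\) by setting \(\nm{u_1} = 1\). Given an \(S\)-norm on \(H_k\), extend it to \(H_{k+1}\) by applying Lemma~\ref{ext} with \(u = u_{k+1}\). Here we take \((g,a,b) = (g_k,a_k,b_k)\) if \(g_k \in H_k\) and \((a_k,b_k,\nm{g_k})\) is \(S\)-admissible, and \((g,a,b) = (u_1,1,1)\) otherwise. The union of these maps is an \(S\)-norm on \(\G\) with the required extension property.

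Given \(a \in \Q_+\), Lemma~\ref{adm}(3) provides a rational \(b\) between \(|a-1|\) and \(a+1\) such that \((a,b,\nm{u_1})\) is \(S\)-admissible. Hence \(a\) is the norm of some element of \(G\).
\end{proof}

Now we can define the algebras that we will work in.

\begin{definition}
Let \(C_S \subseteq \Q_0^3\) consist of the \(S\)-admissible triples and the permutations of \((0,r,r)\), for all \(r \in \Q_0\). Let \(\F_S = \Cm(\Q_0, C_S)\), with \(0\) as the distinguished element.
\end{definition}

The constant elements of \(\F_S\) are \(\varnothing\), \(\{0\}\), \(\Q_+\), and \(\Q_0\). For each \(r \in \Q_+\), the \emph{dilation} \(X \mapsto \{rx \mid x \in X\}\) is an automorphism of \(\F_S\).

\begin{lemma}\label{rep}
The algebra \(\F_S\) embeds into \(\Cm(\G)\). It is a reflexive symmetric representable relation algebra in which \(x \cdot 1 = 1\), for all \(x \neq 0\).
\end{lemma}

\begin{proof}
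Take the norm from Lemma~\ref{norm}, and let \(X^* = \{g \in G \mid \nm{g} \in X\}\), for each \(X \subseteq \Q_0\). As the norm is surjective, \(X \mapsto X^*\) is a Boolean embedding. It clearly preserves \(e\) and \(\cv\). We need to check that \((X \cdot Y)^* = X^* + Y^*\).

Let \(h \in X^*\) and \(k \in Y^*\). The triple \((\nm{h}, \nm{k}, \nm{h+k})\) is \(S\)-admissible if none of \(h\), \(k\), and \(h+k\) is \(0\), and it is a permutation of some \((0,r,r)\) otherwise. Hence \(h + k \in (X \cdot Y)^*\).

Conversely, let \((a,b,\nm{g}) \in C_S\), where \(a \in X\) and \(b \in Y\). It is enough to find an \(h\) with \(\nm{h} = a\) and \(\nm{g+h} = b\). If the triple is \(S\)-admissible, then Lemma~\ref{norm} provides one. If \(a = 0\), take \(h = 0\), and if \(b = 0\), take \(h = g\). If \(g = 0\), then \(a = b\), and any element of norm \(a\) will do.

So \(\F_S\) embeds into \(\Cm(\G)\), where \(X + G = G\), for all non-empty \(X\). Lastly, \(\F_S\) is reflexive by Lemma~\ref{adm}(1).
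\end{proof}

We will pass to a subalgebra in which, of any element and its complement, one is bounded.

\begin{notation}
From now on, an \emph{interval} is a non-empty convex subset of \(\Q_0\) whose infimum is rational and whose supremum is rational or \(\infty\). Singletons are intervals, and the usual interval notation refers to subsets of \(\Q_0\). Let \(\Int\) be the set of finite unions of intervals, including \(\varnothing\).
\end{notation}

\begin{lemma}\label{prod}
Let \(I, J \subseteq \Q_+\) be intervals, and define
\[
\delta = \inf\{|a-b| \mid a \in I, b \in J\}, \qquad \sigma = \sup I + \sup J.
\]
Then the following hold in \(\F_S\).
\begin{enumerate}
\item We have \(0 \in I \cdot J\) if and only if \(I \cap J \neq \varnothing\).
\item If \(I\) and \(J\) are singletons, then \((I \cdot J) \setminus \{0\}\) is a cofinite subset of \((\delta,\sigma)\).
\item If \(I\) or \(J\) is not a singleton, then \((I \cdot J) \setminus \{0\} = (\delta,\sigma)\).
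\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) and the inclusion \((I \cdot J) \setminus \{0\} \subseteq (\delta,\sigma)\) hold by definition, and (2) follows from Lemma~\ref{adm}(3).

For (3), we may assume that \(I\) is not a singleton. Let \(c \in (\delta,\sigma)\). There are \((a_0,b_0), (a_1,b_1) \in I \times J\) with \(|a_0 - b_0| < c < a_1 + b_1\). For each real \(\lambda\) with \(0 \le \lambda \le 1\), put
\[
(a_\lambda, b_\lambda) = (1-\lambda)(a_0,b_0) + \lambda(a_1,b_1).
\]
The conditions \(|a_\lambda - b_\lambda| < c\) and \(c < a_\lambda + b_\lambda\) define non-empty relatively open subsets of the real unit interval. These subsets cover it, because \(|a_\lambda - b_\lambda| < a_\lambda + b_\lambda\). By connectedness they meet, and so they have a rational point in common. This gives \(a \in I\) and \(b \in J\) such that \((a,b,c)\) is strict.

The open interval \((|b-c|, b+c)\) contains \(a\), so it contains infinitely many elements of \(I\). By Lemma~\ref{adm}(3), one of these forms an \(S\)-admissible triple with \(b\) and \(c\). Hence \(c \in I \cdot J\), as required.
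\end{proof}

\begin{corollary}\label{sub}
The set \(\Int\) is a subuniverse of \(\F_S\), and the constant elements of \(\F_S\) form a subalgebra isomorphic to \(\A_3\).
\end{corollary}

\begin{proof}
Clearly, \(\Int\) contains \(\{0\}\) and is closed under the Boolean operations and \(\cv\). Each of its members is a finite union of intervals contained in \(\Q_+\) and, possibly, \(\{0\}\). In Lemma~\ref{prod}, \(\delta\) is rational and \(\sigma\) is rational or \(\infty\), so \(\Int\) is closed under \(\cdot\) by distributivity. The same lemma gives \(\Q_+ \cdot \Q_+ = \Q_0\).
\end{proof}

\begin{notation}
The subalgebra of \(\F_S\) generated by the singleton \(\{1\}\) will be denoted by \(\B_S\).
\end{notation}

By Corollary~\ref{sub}, every element of \(\B_S\) lies in \(\Int\). Next, we define terms that extract singletons from any non-constant element of \(\Int\). It is important that these terms do not depend on the element. We write \(x^m\) for the product of \(m\) copies of \(x\), bracketed to the left.

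\begin{definition}
For each \(k \in \N\), let
\begin{enumerate}
\item \(\beta_k(x) = x^{4k+4} \wedge (x^{4k})'\),
\item \(\gamma_k(x) = \beta_k(x) \wedge (\beta_1(x) \cdot \beta_{k+2}(x))'\),
\item \(\nu_k(x) = \gamma_k(x \wedge d) \vee \gamma_k(x' \wedge d)\).
\end{enumerate}
\end{definition}

\begin{lemma}\label{terms}
Let \(X \in \Int\). If \(X\) is constant, then \(\nu_k(X) = \varnothing\) in \(\F_S\), for all \(k \in \N\). Otherwise, there is an \(r \in \Q_+\) such that \(\nu_k(X) = \{kr\}\) in \(\F_S\), for all \(k \in \N\).
\end{lemma}

\begin{proof}
We first evaluate \(\gamma_k(Y)\), for \(Y \in \Int\) with \(Y \subseteq \Q_+\). Clearly, \(\gamma_k(\varnothing) = \varnothing\). If \(Y\) is unbounded, then it contains an interval \((p,\infty)\), so \(Y^2 = \Q_0\) by Lemma~\ref{prod}. In this case \(\beta_k(Y) = \varnothing\), and again \(\gamma_k(Y) = \varnothing\).

Now assume that \(Y\) is non-empty and bounded, and put \(s = \sup Y \in \Q_+\). By Lemma~\ref{prod}, we have
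\begin{equation}\label{balls}
[0,p) \cdot [0,q) = [0,p+q), \quad \text{for all } p,q \in \Q_+.
\end{equation}
The set \(Y\) contains an interval with supremum \(s\). So, by Lemma~\ref{prod}, there is a \(p \in (0,2s)\) with \((p,2s) \subseteq Y^2 \subseteq [0,2s)\). Both \((p,2s)\) and \([0,2s)\) have square \([0,4s)\), hence \(Y^4 = [0,r)\), where \(r = 4s\). From \eqref{balls} we get \(Y^{4k} = [0,kr)\), and so
\[
\beta_k(Y) = [kr,(k+1)r).
\]
One more application of Lemma~\ref{prod} gives
\[
\beta_1(Y) \cdot \beta_{k+2}(Y) = [r,2r) \cdot [(k+2)r,(k+3)r) = (kr,(k+5)r).
\]
Therefore \(\gamma_k(Y) = \{kr\}\).

The sets \(X \cap \Q_+\) and \(\Q_+ \setminus X\) are members of \(\Int\) that partition \(\Q_+\), so exactly one of them is unbounded. The other is empty if and only if \(X\) is constant. The result follows.
\end{proof}

We are now ready to turn to varieties.

\begin{lemma}\label{embed}
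Let \(x\) be a non-constant element of an ultrapower of \(\B_S\). Then the subalgebra generated by \(\nu_1(x)\) is isomorphic to \(\B_S\).
\end{lemma}

\begin{proof}
Let \(s\) and \(t\) be unary terms, and let \(X\) be a non-constant element of \(\B_S\). By Lemma~\ref{terms}, \(\nu_1(X) = \{r\}\), for some \(r \in \Q_+\). Dilation by \(r\) is an automorphism of \(\F_S\) that sends \(\{1\}\) to \(\{r\}\), so
\[
s(\nu_1(X)) = t(\nu_1(X)) \iff s(\{1\}) = t(\{1\}).
\]
The right-hand side does not depend on \(X\). Since being non-constant is a first-order property, {\L}o\'s's Theorem shows that the equivalence still holds with \(x\) in place of \(X\). Thus, \(t(\{1\}) \mapsto t(\nu_1(x))\) is a well-defined isomorphism from \(\B_S\) onto the subalgebra generated by \(\nu_1(x)\).
\end{proof}

\begin{lemma}\label{cov}
The variety \(\Var(\B_S)\) is a join-irreducible cover of \(\Var(\A_3)\) in \(\Lat{RRA}\), \(\Lat{RA}\), \(\Lat{SA}\), and \(\Lat{NA}\).
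\end{lemma}

\begin{proof}
By Lemma~\ref{rep}, \(\B_S\) is representable. The three conditions of Lemma~\ref{crit} follow from Lemma~\ref{rep}, Corollary~\ref{sub}, and Lemma~\ref{embed}, respectively.
\end{proof}

It remains to tell these varieties apart, which can be done with explicit equations.

\begin{lemma}\label{diff}
Let \(n \ge 3\) be an integer. Then \(\B_S\) satisfies
\[
\nu_2(x) \wedge (\nu_n(x) \cdot \nu_{n+1}(x)) \approx 0
\]
if and only if \(n \in S\).
\end{lemma}

\begin{proof}
By Lemma~\ref{terms}, the left-hand side vanishes at the constant elements. At a non-constant element, such as \(\{1\}\), its value is \(\{2r\} \cap (\{nr\} \cdot \{(n+1)r\})\), for some \(r \in \Q_+\). By Lemma~\ref{adm}(2), this set is empty if and only if \(n \in S\).
\end{proof}

This brings us to the main result.

\begin{theorem}\label{mainRA}
The variety \(\Var(\A_3)\) has exactly \(2^{\aleph_0}\) join-irreducible covers in each of \(\Lat{RRA}\), \(\Lat{RA}\), \(\Lat{SA}\), and \(\Lat{NA}\). Moreover, \(2^{\aleph_0}\) of these covers are generated by reflexive symmetric one-generated subalgebras of \(\Cm(\G)\).
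\end{theorem}

\begin{proof}
By Lemma~\ref{cov} and Lemma~\ref{diff}, the varieties \(\Var(\B_S)\) are join-irreducible covers in all four lattices, and they are distinct for distinct sets \(S\). Their generators have the stated form by Lemma~\ref{rep}. On the other hand, there are only countably many equations in a fixed countable set of variables, so there are at most \(2^{\aleph_0}\) varieties in the signature of relation algebras.
\end{proof}

\section{Finitely generated covers}\label{sec:fin}

In this section we will construct finite semiassociative relation algebras that are generated by each of their non-constant elements. Each has an atom \(z\) that can be isolated from any such element, and the other atoms can then be recovered from \(z\) one at a time.

\begin{definition}
Let \(n \in \N\), and let \(H\) be a set of three-element subsets of \(\{1,\dots,n\}\). Let \(D_n = \{t, z, a_1, \dots, a_n\}\) be a set with \(n+2\) elements, and let \(U_n = D_n \cup \{e\}\), where \(e\) is a new, distinguished element. Let \(C_{n,H}\) consist of all permutations of the following triples:
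\begin{enumerate}
\item \((e,u,u)\), for \(u \in U_n\);
\item \((t,u,v)\), for \(u,v \in D_n\) with \(\{u,v\} \neq \{t,a_1\}\);
\item \((a_i,a_i,a_i)\), for \(1 \le i \le n\), and \((a_i,a_i,a_{i+1})\), for \(1 \le i < n\);
\item \((a_i,a_j,a_k)\), for \(\{i,j,k\} \in H\).
\end{enumerate}
Let \(\M_{n,H} = \Cm(U_n, C_{n,H})\).
\end{definition}

We identify the elements of \(U_n\) with the atoms of \(\M_{n,H}\). Directly from the definition, we have
\begin{equation}\label{squares}
z \cdot z = e \vee t, \qquad t \cdot t = a_1', \qquad a_i \cdot a_i = e \vee t \vee a_i \vee a_{i+1} \quad (1 \le i < n).
\end{equation}

\begin{lemma}\label{semi}
The algebra \(\M_{n,H}\) is a symmetric semiassociative relation algebra that satisfies conditions \textup{(1)} and \textup{(2)} of Lemma~\ref{crit}.
\end{lemma}

\begin{proof}
If \(u,v \in D_n\), then \(t \le u \cdot v\) unless \(\{u,v\} = \{t,a_1\}\), and in that case \(a_1 \le u \cdot v\). So the product of any two atoms is non-zero. By the triangle laws, \(v \le u \cdot 1\), for all atoms \(u\) and \(v\). Hence \(x \cdot 1 = 1\), for all \(x \neq 0\), which implies semiassociativity. Lastly, \(d \cdot d \ge (t \cdot t) \vee (a_1 \cdot a_1) = 1\), and \(t\) is non-constant.
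\end{proof}

\begin{lemma}\label{gen}
Let \(x\) be a non-constant element of \(\M_{n,H}\), let \(y\) be whichever of \(x \wedge d\) and \(x' \wedge d\) does not lie above \(t\), and let \(w = d \wedge (y \cdot y)'\). Then \(w \wedge (w \cdot w)' = z\). Consequently, \(x\) generates \(\M_{n,H}\).
\end{lemma}

\begin{proof}
Every triple in \(C_{n,H} \cap D_n^3\) that contains \(z\) also contains \(t\). So, if \(v\) is any element with \(v \le d\) and \(t \nleqslant v\), then \(z \nleqslant v \cdot v\).

As \(x\) is non-constant, \(y\) lies above some atom \(u \in D_n \setminus \{t\}\), and so \(t \le u \cdot u \le y \cdot y\). Thus, \(t \nleqslant w\). Applying the first observation to \(y\) and to \(w\), we get \(z \le w\) and \(z \nleqslant w \cdot w\). Every other atom below \(w\) is some \(a_i\), and it lies below \(w \cdot w\) since \(a_i \le a_i \cdot a_i\). Hence \(w \wedge (w \cdot w)' = z\).

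By \eqref{squares}, we have
\begin{equation}\label{recover}
t = (z \cdot z) \wedge d, \qquad a_1 = (t \cdot t)', \qquad a_{i+1} = (a_i \cdot a_i) \wedge (e \vee t \vee a_i)' \quad (1 \le i < n),
\end{equation}
so the subalgebra generated by \(x\) contains every atom.
\end{proof}

\begin{theorem}\label{mainSA}
For each \(m \ge 4\), at least \(2^{\binom{m-3}{3}}\) join-irreducible covers of \(\Var(\A_3)\) in \(\Lat{SA}\) are generated by finite simple symmetric algebras with \(m\) atoms. In particular, \(\Var(\A_3)\) has exactly \(\aleph_0\) finitely generated covers in each of \(\Lat{SA}\) and \(\Lat{NA}\).
\end{theorem}

\begin{proof}
Put \(n = m-3\). An ultrapower of a finite algebra is isomorphic to that algebra. So, by Lemma~\ref{semi} and Lemma~\ref{gen}, each \(\M_{n,H}\) satisfies the conditions of Lemma~\ref{crit}, and hence is simple and generates a join-irreducible cover.

Assume that \(\Var(\M_{n,H}) = \Var(\M_{n',H'})\). By the last claim of Lemma~\ref{crit}, each of these two finite algebras embeds into the other, so there is an isomorphism between them, and \(n = n'\). In either algebra, \(z\) is the only atom below \(d\) whose square is the join of exactly two atoms. Indeed, the square of each of \(t, a_1, \dots, a_n\) lies above at least three atoms, namely \(e, t, z\) for \(t\), and \(e, t, a_i\) for \(a_i\). So the isomorphism sends \(z\) to \(z\). By \eqref{recover}, it fixes the names of all of the atoms, and therefore \(H = H'\).

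There are \(2^{\binom{n}{3}}\) choices for \(H\), which proves the first statement. The second follows because there are only countably many finite algebras in our signature, up to isomorphism.
\end{proof}

The exponent in Theorem~\ref{mainSA} is asymptotically sharp for symmetric algebras in which \(e\) is an atom. Such an algebra with \(m\) atoms is determined by a set of three-element multisets of the other \(m-1\) atoms, so there are at most \(2^{\binom{m+1}{3}}\) of them, up to isomorphism.

\section{Concluding remarks}\label{sec:end}

The covers in \cite{kk} consist of reflexive subadditive symmetric algebras. The algebras \(\B_S\) keep reflexivity and symmetry, and they gain associativity and representability, but they are not subadditive. The following elementary observation shows that this loss is unavoidable.

\begin{proposition}
At most two join-irreducible covers of \(\Var(\A_3)\) in \(\Lat{RA}\) consist of reflexive subadditive symmetric algebras.
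\end{proposition}

\begin{proof}
Such a cover is generated by a subdirectly irreducible algebra \(\C\) with a non-constant element. In a subdirectly irreducible symmetric relation algebra, \(\cdot\) is commutative, \(e\) is an atom, and \(x \cdot 1 = 1\), for all \(x \neq 0\) (see \cite{jt}). We will find a subalgebra of \(\C\) with three atoms \(e\), \(p\), and \(q\) such that \(q \cdot q = 1\) and either
\[
p \cdot p = e \vee p \ \text{ and } \ p \cdot q = q, \qquad \text{or} \qquad p \cdot p = 1 \ \text{ and } \ p \cdot q = d.
\]
This is enough, as each of these two algebras is simple and properly contains \(\A_3\), and so must generate the cover.

Firstly, assume that \(u = x \cdot x \neq 1\), for some non-zero \(x \le d\). Then \(e \vee x \le u\). By subadditivity, \(x \cdot u \le (x \cdot x) \vee (x \cdot (x' \wedge u)) \le u\), so \(u \cdot u \le u\) by associativity. Put \(p = u \wedge d\) and \(q = u'\). The triangle laws give \(u \cdot q \le q\). From \(p \cdot 1 = q \cdot 1 = 1\), we get \(p \cdot q = q\) and \(u \le q \cdot q\). By reflexivity, \(p \cdot p = e \vee p\) and \(q \cdot q = 1\).

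Now assume that \(x \cdot x = 1\), for all non-zero \(x \le d\). Write \(d\) as the join of disjoint non-zero elements \(p\) and \(q\), so that \(p \cdot q \le d\). Let \(w = p \wedge (p \cdot q)'\). The triangle laws give \(w \cdot q \le q\). If \(w \neq 0\), then \(1 = w \cdot w \cdot q \le q\), which is false. Hence \(p \le p \cdot q\). Similarly, \(q \le p \cdot q\), and so \(p \cdot q = d\).
\end{proof}

None of the varieties \(\Var(\B_S)\) is finitely generated, since \(\B_S\) is simple and, by Lemma~\ref{terms}, infinite. Together with the main theorem of \cite{jl}, Theorem~\ref{mainRA} therefore gives a complete count for reflexive symmetric relation algebras: three join-irreducible covers of \(\Var(\A_3)\) are finitely generated, and \(2^{\aleph_0}\) are not.

The algebras of Section~\ref{sec:fin} are not relation algebras, since \(t\) lies below \((a_1 \cdot a_1) \cdot z\) but not below \(a_1 \cdot (a_1 \cdot z) = a_1 \cdot t\). So our results leave the following problems open.

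\begin{problem}
Decide whether the set of finitely generated covers of \(\Var(\A_3)\) in \(\Lat{RA}\) (or \(\Lat{RRA}\)) is infinite.
\end{problem}

\begin{problem}
Find the number of covers of \(\Var(\A_3)\) in \(\Lat{RA}\) that do not belong to \(\Lat{RRA}\).
\end{problem}

\begin{thebibliography}{99}

\bibitem{agn} Andr\'eka, H., Givant, S., N\'emeti, I.: The lattice of varieties of representable relation algebras. J. Symbolic Logic \textbf{59}, 631--661 (1994)

\bibitem{ajn} Andr\'eka, H., J\'onsson, B., N\'emeti, I.: Free algebras in discriminator varieties. Algebra Universalis \textbf{28}, 401--447 (1991)

\bibitem{bs} Burris, S., Sankappanavar, H.P.: A Course in Universal Algebra. Springer, New York (1981)

\bibitem{cv} Cameron, P.J., Vershik, A.M.: Some isometry groups of the Urysohn space. Ann. Pure Appl. Logic \textbf{143}, 70--78 (2006)

\bibitem{giv} Givant, S.: Advanced Topics in Relation Algebras. Springer, Cham (2017)

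\bibitem{hen} Henson, C.W.: Countable homogeneous relational structures and \(\aleph_0\)-categorical theories. J. Symbolic Logic \textbf{37}, 494--500 (1972)

\bibitem{hh} Hirsch, R., Hodkinson, I.: Relation Algebras by Games. North-Holland, Amsterdam (2002)

\bibitem{jip} Jipsen, P.: Computer aided investigations of relation algebras. PhD thesis, Vanderbilt University (1992)

\bibitem{jkm} Jipsen, P., Kramer, R.L., Maddux, R.D.: Total tense algebras and symmetric semiassociative relation algebras. Algebra Universalis \textbf{34}, 404--423 (1995)

\bibitem{jl} Jipsen, P., Luk\'acs, E.: Minimal relation algebras. Algebra Universalis \textbf{32}, 189--203 (1994)

\bibitem{jon} J\'onsson, B.: Varieties of relation algebras. Algebra Universalis \textbf{15}, 273--298 (1982)

\bibitem{jt} J\'onsson, B., Tarski, A.: Boolean algebras with operators, Part II. Amer. J. Math. \textbf{74}, 127--162 (1952)

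\bibitem{kk} Koussas, J.M., Kowalski, T.: Varieties of semiassociative relation algebras and tense algebras. Algebra Universalis \textbf{81} (2020). \url{https://doi.org/10.1007/s00012-020-0646-9}; arXiv:2110.09011

\bibitem{mad} Maddux, R.D.: Some varieties containing relation algebras. Trans. Amer. Math. Soc. \textbf{272}, 501--526 (1982)

\bibitem{madbook} Maddux, R.D.: Relation Algebras. Elsevier, Amsterdam (2006)

\bibitem{tar55} Tarski, A.: Contributions to the theory of models III. Indag. Math. \textbf{17}, 56--64 (1955)

\bibitem{tar56} Tarski, A.: Equationally complete rings and relation algebras. Indag. Math. \textbf{18}, 39--46 (1956)

\end{thebibliography}

\end{document}
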